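\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{ex}[teo]{Example}

\def\<{\langle}
\def\>{\rangle}
\def\e{\varepsilon}
\def\CC{\mathbb C}
\def\Id{\operatorname{Id}}
\def\Tr{\operatorname{Tr}}
\def\rk{\operatorname{rk}}

\begin{document}

\title{The minimal index of a branched covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a branched covering $p:Y\to X$ with $n$ sheets we attach a topological
invariant, an integer $\deg p\le 2^{n-1}$. We prove that it is the least
index of a conditional expectation $C(Y)\to C(X)$ whenever $X$ is
hereditarily paracompact or $C(Y)$ is countably generated over $C(X)$. The
same formula holds for non-commutative $C(X)$-algebras. The corresponding
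constant for Hilbert module structures has order $n^2$ in the worst case.
Over arbitrary compact spaces the minimal index takes exactly the values
$\{1,2,3\}\cup[4,\infty]$, and it can be infinite when $C(Y)$ is a Hilbert
module. For the incidence covering of the space of at most three-point
subsets of $Z$, it is finite if and only if $Z$ is metrizable.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to compute, in topological terms, the least index of a
conditional expectation associated with a branched covering, and to do so
in a form which remains valid for non-commutative algebras.

Throughout, $X$, $Y$, $Z$ are non-empty compact Hausdorff spaces. Following
Pavlov and Troitsky \cite{PT}, we call a continuous open surjection
$p:Y\to X$ a \emph{branched covering} if its \emph{number of sheets}
$n(p)=\sup_x\#p^{-1}(x)$ is finite.

Any continuous surjection $p$ embeds $C(X)$ in $C(Y)$. We measure this
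inclusion by two numbers in $[1,\infty]$. The \emph{index} $K(E)$ of a
conditional expectation $E$ is the least $K$ for which $K\cdot E-\Id$ is a
positive map \cite{FK}. Let $K(p)$ be the infimum of $K(E)$ over all
conditional expectations $E:C(Y)\to C(X)$. Let $H(p)$ be the infimum of
those $H$ for which the module $C(Y)$ has a $C(X)$-valued inner product with
\begin{equation}\label{eq:H}
\|f\|^2\le\|\<f,f\>\|\le H\|f\|^2,\qquad f\in C(Y).
\end{equation}
Thus $H(p)<\infty$ means that $C(Y)$ is a Hilbert $C(X)$-module in an
equivalent norm. Theorem 1.1 of \cite{PT} asserts that each of the
conditions $H(p)<\infty$ and $K(p)<\infty$ characterizes branched
coverings. Chirvasitu showed that this fails for general compact spaces
\cite{C2}, and proved the existence of finite-index expectations for
metrizable $X$ \cite{C1}.

By a \emph{multiplicity} for a branched covering $p$ we mean a function
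$m:Y\to\{1,2,\dots\}$ such that each $y\in Y$ has a neighborhood $V$ with
\begin{equation}\label{eq:mult}
\sum_{y'\in V\cap p^{-1}(x)}m(y')\le m(y)\qquad\text{for all }x\in X.
\end{equation}
The \emph{degree} of $p$ is the integer
$$
\deg p=\min_m\ \max_{x\in X}\sum_{p(y)=x}m(y).
$$
Proposition \ref{prop:least} produces a minimizing $m$ in $n(p)-1$ explicit
steps. Here is our main result.

\begin{teo}\label{teo:main}
Let $p:Y\to X$ be a continuous surjection. Suppose that $X$ is hereditarily
paracompact $($for instance, metrizable or perfectly normal$)$, or that
$C(Y)$ is a countably generated Banach $C(X)$-module. Then the conditions
\begin{enumerate}[\rm 1)]
\item $p$ is a branched covering,
\item $H(p)<\infty$,
\item $K(p)<\infty$
\end{enumerate}
are equivalent. If they hold and $n=n(p)$, then the infimum $K(p)$ is
attained, and
$$
K(p)=\deg p,\qquad n\le\deg p\le 2^{n-1},\qquad H(p)\le n(4n-3).
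$$
Among $n$-sheeted branched coverings of metrizable spaces, $K(p)$ takes
every integer value from $n$ to $2^{n-1}$, and there are coverings with
$H(p)\ge n^2/4$.
\end{teo}

\begin{proof}
The hypothesis is used only through Lemma \ref{lem:P}. The equivalence
1)$\Leftrightarrow$3) and the formula for $K(p)$ follow from Theorems
\ref{teo:lower} and \ref{teo:exist}. The equivalence
1)$\Leftrightarrow$2) and the estimates of $H(p)$ are Lemma
\ref{lem:forms} and Theorems \ref{teo:Hupper} and \ref{teo:Hlower}. The
range of the degree is found in Propositions \ref{prop:alldeg} and
\ref{prop:bounds}.
\end{proof}

The degree has a non-commutative counterpart. A \emph{$C(X)$-algebra} will
mean a unital $C^*$-algebra $B$ containing $C(X)$ as a unital central
subalgebra. Its fibers are $B_x=B/C_0(X\setminus\{x\})B$, and $b_x$ is the
image of $b$ in $B_x$. Put $\rk B_x=\sum d_i$ if
$B_x\cong\bigoplus M_{d_i}$ is finite-dimensional, and $\rk B_x=\infty$
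otherwise. Let $r(B)=\sup_x\rk B_x$.

\begin{dfn}\label{dfn:nc}
A $C(X)$-algebra $B$ is \emph{branched} if $r(B)<\infty$ and all the
functions $x\mapsto\|b_x\|$ are continuous. A \emph{multiplicity} on such
an algebra is a family of traces $\tau_x$ on $B_x$, taking positive integer
values on non-zero projections, such that $x\mapsto\tau_x(b_x)$ is upper
semicontinuous for every $b\ge0$. We put
$\deg B=\min_\tau\max_x\tau_x(1)$.
\end{dfn}

For $B=C(Y)$ these notions reduce to the previous ones (Section
\ref{sec:alg}).

\begin{teo}\label{teo:nc}
Let $B$ be a $C(X)$-algebra. Suppose that $X$ is hereditarily paracompact,
or that $B$ is a countably generated Banach $C(X)$-module. For every real
$K$ the following two conditions are equivalent:
\begin{enumerate}[\rm 1)]
\item $B$ is branched and $\deg B\le K$;
\item there is a conditional expectation $E:B\to C(X)$ with $K(E)\le K$.
\end{enumerate}
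Every branched $B$ satisfies $r(B)\le\deg B\le2^{r(B)-1}$.
\end{teo}

\begin{proof}
Combine Lemma \ref{lem:P}, Theorems \ref{teo:lower} and \ref{teo:exist},
and Proposition \ref{prop:bounds}.
\end{proof}

The last theorem describes what happens with no restriction on the spaces.
Let $\exp_nZ$ be the space of non-empty subsets of $Z$ with at most $n$
points, topologized as a quotient of $Z^n$. The \emph{incidence covering}
is the projection
$$
p_{Z,n}:\{(z,F)\in Z\times\exp_nZ: z\in F\}\to\exp_nZ .
$$

\begin{teo}\label{teo:general}
For arbitrary compact Hausdorff spaces the following holds.
\begin{enumerate}[\rm 1)]
\item Let $n\ge3$. Then $K(p_{Z,n})<\infty$ if and only if $Z$ is
metrizable.
\item The set of values of $K(p)$ on branched coverings is
$\{1,2,3\}\cup[4,\infty]$. Every value in $[4,\infty]$ occurs with three
sheets.
\item There are three-sheeted branched coverings with $H(p)<\infty$ and
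$K(p)=\infty$, and others with $H(p)=\infty$. Hence no two of the
conditions of Theorem \ref{teo:main} are equivalent in general.
\end{enumerate}
\end{teo}

\begin{proof}
Item 1) is Theorem \ref{teo:metr}. Item 2) follows from Proposition
\ref{prop:gap} and Theorem \ref{teo:values}, the values $1,2,3$ being given
by trivial coverings. For 3) apply item 1) and Example \ref{ex:ordered} to
$Z=[0,\omega_1]$, and see Example \ref{ex:noH}.
\end{proof}

The closest earlier work is the following. Blanchard and Gogi\'c \cite{BG}
proved that a finite-index expectation forces $B$ to be branched, with
$K(E)\ge r(B)$. They attained this bound for homogeneous $B$ and for
$r(B)=2$, and asked (Problem 3.11) whether an expectation of finite index,
or even of index $r(B)$, always exists. For metrizable $X$, Chirvasitu
\cite{C1} obtained finite index from a selection theorem and showed by
examples that $r(B)$ need not be attained. It is attained for rational
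quantum spheres \cite{C4}. Theorem \ref{teo:nc} gives the exact minimum,
under a weaker hypothesis than metrizability, and so also decides when the
minimum is $r(B)$.

Item 1) of Theorem \ref{teo:general} was proved in \cite{C2} for dyadic
$Z$. We remove that assumption by a reduction to a metrization theorem of
Stepanova \cite{St}. Hilbert renormings of Banach bundles are studied in
\cite{C3}, where their failure for some non-metrizable branched coverings
is also stated. The equivalence of the module and expectation conditions,
which we disprove, is asserted both in \cite{PT} and in \cite{C3}. Our
multiplicities are a semicontinuous version of those in the ramified
coverings of Smith and Dold \cite{Sm,Do}. The idea of patching local
weights by a partition of unity is already in \cite{PT}.

We do not obtain a criterion for $K(p)<\infty$ valid for all compact
spaces. In particular, the existence results of \cite{C2} for orderable and
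for extremally disconnected bases are not covered by our hypothesis.

Section \ref{sec:top} treats the topology of multiplicities, and Section
\ref{sec:alg} carries it over to $C(X)$-algebras. The index formula is
proved in Section \ref{sec:exp}, and the estimates for Hilbert modules in
Section \ref{sec:mod}. Section \ref{sec:nonmetr} concerns non-metrizable
spaces.

\section{Multiplicities of branched coverings}\label{sec:top}

For a continuous surjection $p:Y\to X$ and $f\in C(Y)$ put
$\|f\|_x=\max_{p(y)=x}|f(y)|$. This is an upper semicontinuous function of
$x$, because $p$ is closed. Since $\{x:\|f\|_x>t\}=p(\{|f|>t\})$, it is
continuous for all $f$ exactly when $p$ is open.

Let $p$ be a branched covering and $p^{-1}(x)=\{y_1,\dots,y_k\}$. Choose
disjoint open sets $O_i\ni y_i$ and a closed neighborhood $N$ of $x$ inside
$\bigcap p(O_i)\setminus p(Y\setminus\bigcup O_i)$. Then
\begin{equation}\label{eq:regular}
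p^{-1}(N)=V_1\sqcup\dots\sqcup V_k,\qquad p(V_i)=N,
\end{equation}
where $V_i=O_i\cap p^{-1}(N)$ is a closed neighborhood of $y_i$, as small
as we wish. As in \cite{PT}, such an $N$ is called \emph{regular}.

\begin{prop}\label{prop:least}
Let $p$ be a branched covering with $n$ sheets. Put $m_0=1$ and
$$
m_{j+1}(y)=\min_{V}\ \max_{x\in X}\sum_{y'\in V\cap p^{-1}(x)}m_j(y'),
$$
where $V$ runs over the open neighborhoods of $y$. Then $m_{n-1}$ is the
pointwise least multiplicity for $p$.
\end{prop}

\begin{proof}
Clearly $m_j\le m_{j+1}\le n^{j+1}$, and by induction $m_j\le m$ for every
multiplicity $m$. It remains to show that $m_n=m_{n-1}$. We prove by
induction on $j$ that $m_{j+1}(y)=m_j(y)$ whenever the fiber through $y$
has $k\ge n-j$ points.

Let $V$ be an open neighborhood of $y$ inside a piece of
(\ref{eq:regular}). A fiber meeting $V$ has at least $k$ points, and if it
has exactly $k$, it meets $V$ once. This settles $j=0$. For $j\ge1$ take
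$V$ so small that it realizes the minimum defining $m_j(y)$. On a fiber
with more than $k$ points $m_j=m_{j-1}$, so the sum of $m_j$ over its part
in $V$ is at most $m_j(y)$. If a fiber meets $V$ in a single point $y'$,
then $m_j(y')\le m_j(y)$, because $V$ is a neighborhood of $y'$. Hence
$m_{j+1}(y)\le m_j(y)$.
\end{proof}

\begin{ex}\label{ex:incidence}
The map $p_{Z,n}$ is a branched covering \cite{C2}: the pull-back of
$F\mapsto\|f\|_F$ to $Z^n$ is a maximum of $n$ continuous functions.
Suppose $Z$ has no isolated points and $m$ is a multiplicity. If
$z\in F$, $\#F<n$, and $F'=F\cup\{z'\}$ with $z'\notin F$ close to $z$, then
$m(z,F)\ge m(z,F')+m(z',F')$. Downward induction gives
$m(z,F)\ge2^{n-\#F}$. By Proposition \ref{prop:bounds} below,
$\deg p_{Z,n}=2^{n-1}$.
\end{ex}

\begin{prop}\label{prop:alldeg}
For all positive integers $n,d$ with $n\le d\le2^{n-1}$ there is a branched
covering of metrizable spaces with $n$ sheets and degree $d$.
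\end{prop}

\begin{proof}
We construct it by induction on $n$, together with a base point having a
single pre-image, at which every multiplicity is at least $d$. For $n=1$
take one-point spaces. For $n\ge2$ write $d=d_1+d_2$ with
$n-1\le d_1\le2^{n-2}$ and $1\le d_2\le2^{n-2}$. Put $n_1=n-1$ and
$n_2=\min(d_2,n-1)$, and let $p_i:Y_i\to X_i$ correspond to $(n_i,d_i)$.

Let $X'$ be the wedge $X_1\vee X_2$. Let $p':Y'\to X'$ be the disjoint
union of the pull-backs of $p_i$ along the retractions $X'\to X_i$. It has
$n$ sheets. Pull-backs and restrictions of multiplicities satisfy
(\ref{eq:mult}). Therefore $\deg p'\le d$, while every multiplicity for
$p'$ has sum at least $d$ over the wedge point.

Let $p$ be the induced map from the cone over $Y'$ to the cone over $X'$,
with the vertex as base point. Extend the least multiplicity for $p'$
constantly along the rays and give it the value $d$ at the vertex. This
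shows $\deg p\le d$. Any multiplicity for $p$ restricts to one for $p'$ on
each level of the cone, so by (\ref{eq:mult}) its value at the vertex is at
least $d$.
\end{proof}

\section{Branched $C(X)$-algebras}\label{sec:alg}

We use the standard facts that in a $C(X)$-algebra
$\|b\|=\sup_x\|b_x\|$ and that $x\mapsto\|b_x\|$ is upper semicontinuous.
For closed $N\subset X$ the quotient $B_N=B/C_0(X\setminus N)B$ is a
$C(N)$-algebra with the same fibers over $N$. If $e\in B_N$ is a projection
with $e_z\ne0$ for all $z\in N$, then $eB_Ne$ is a $C(N)$-algebra with
fibers $e_zB_ze_z$. We call it a \emph{corner} of $B$. Corners of branched
algebras are branched, and multiplicities restrict to multiplicities on
corners. We denote by $\Tr$ the trace on a finite-dimensional
$C^*$-algebra which equals $1$ on all minimal projections.

The following lifting lemma is well known.

\begin{lem}\label{lem:chart}
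Let $B$ be branched and $x\in X$. There are a closed neighborhood $N$ of
$x$ and a unital $*$-homomorphism $\sigma:B_x\to B_N$ such that the induced
maps $\sigma_z:B_x\to B_z$, $z\in N$, are injective and $\sigma_x=\Id$.
\end{lem}

\begin{proof}
Let $e^i_{jk}$ be matrix units of $B_x$. Take a linear combination of the
$e^i_{jj}$ with distinct real coefficients and lift it to a self-adjoint
element. For small $N$ the spectrum of the lift in $B_N$ is close to the
set of coefficients. Its spectral projections $f^i_j$ then lift the
$e^i_{jj}$ and have sum $1$. Lift $e^i_{j1}$ to $v\in f^i_jB_Nf^i_1$, taking
$v=f^i_1$ for $j=1$. After shrinking $N$, the elements $v^*v$ and $vv^*$ are
within $1/2$ of $f^i_1$ and $f^i_j$. So $u^i_j=v(v^*v)^{-1/2}$ is a partial
isometry from $f^i_1$ to $f^i_j$. Put $\sigma(e^i_{jk})=u^i_j(u^i_k)^*$. By
continuity of the norm, $(f^i_1)_z\ne0$ near $x$, which gives injectivity.
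\end{proof}

We call $(N,\sigma)$ a \emph{chart} at $x$.

\begin{lem}\label{lem:criterion}
Let $B$ be branched, and let $\tau_x$ be traces on the $B_x$ with positive
integer values on non-zero projections. Fix a chart at each point. Then
$\tau$ is a multiplicity if and only if, for each $x$,
\begin{equation}\label{eq:criterion}
\tau_z\circ\sigma_z\le\tau_x\qquad\text{for all $z$ close to $x$.}
\end{equation}
It suffices to test this inequality on one minimal projection in each
simple summand of $B_x$.
\end{lem}

\begin{proof}
The last assertion holds because both sides are traces. If $\tau$ is a
multiplicity and $e\in B_x$ is a projection, then
$z\mapsto\tau_z(\sigma_z(e))$ is upper semicontinuous and integer-valued,
whence (\ref{eq:criterion}). Conversely, (\ref{eq:criterion}) gives
$\tau_z(1)\le\tau_x(1)$ and, for $b\ge0$,
$$
\tau_z(b_z)\le\tau_x(b_x)+\tau_x(1)\,\|b_z-\sigma_z(b_x)\|.
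$$
The last term tends to $0$ as $z\to x$.
\end{proof}

By Section \ref{sec:top}, $C(Y)$ is branched exactly when $p$ is a branched
covering, and $r(C(Y))=n(p)$. Regular neighborhoods provide charts. For
$\tau_x(f)=\sum_{p(y)=x}m(y)f(y)$, condition (\ref{eq:criterion}) becomes
(\ref{eq:mult}). Hence $\deg C(Y)=\deg p$.

\begin{prop}\label{prop:bounds}
A branched $C(X)$-algebra has a multiplicity, and
$r(B)\le\deg B\le2^{r(B)-1}$.
\end{prop}

\begin{proof}
Any multiplicity dominates $\Tr$, which gives the lower bound. Write
$r=r(B)$, $r_x=\rk B_x$, and put $\tau_x=2^{r-r_x}\Tr$. Let $e\in B_x$ be a
minimal projection and $k=\Tr\sigma_z(e)$. The projection $1-e$ is a sum of
$r_x-1$ minimal ones and $\sigma_z$ is injective, so $r_z\ge r_x+k-1$. Thus
$$
\tau_z(\sigma_z(e))=k\,2^{r-r_z}\le k\,2^{1-k}\,2^{r-r_x}\le\tau_x(e),
$$
and $\tau$ is a multiplicity. Finally,
$\tau_x(1)=r_x2^{r-r_x}\le2^{r-1}$.
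\end{proof}

\begin{dfn}
A branched $C(X)$-algebra $B$ has \emph{property} (P) if for each closed
$N\subset X$ and each projection $e\in B_N$ the set
$$
U(N,e)=\{z\in N:\dim e_zB_ze_z>1\}
$$
is paracompact.
\end{dfn}

\begin{lem}\label{lem:P}
Let $B$ be branched. The sets $U(N,e)$ are open in $N$, and property
{\rm(P)} passes to corners. It holds if $X$ is hereditarily paracompact or
$B$ is a countably generated Banach $C(X)$-module.
\end{lem}

\begin{proof}
For $b\in B$ the distance from $e_zb_ze_z$ to $\CC e_z$ equals
$\min_{|\lambda|\le2\|b\|}\|e_z(b_z-\lambda)e_z\|$, and so is continuous in
$z$. The set where it is positive is open and $\sigma$-compact. Now
$U(N,e)$ is the union of these sets over any generating family of elements
$b$. Hence it is open. If the family is countable, it is $\sigma$-compact
and therefore paracompact. The other assertions follow from the definition.
\end{proof}

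\section{Degree and conditional expectations}\label{sec:exp}

Being $C(X)$-linear, a conditional expectation $E:B\to C(X)$ has the form
$E(b)(x)=E_x(b_x)$ for states $E_x$ on $B_x$. Conversely, a family of
states defines an expectation if all the functions $x\mapsto E_x(b_x)$ are
continuous. The inequality $K(E)\le K$ means that
\begin{equation}\label{eq:fiberindex}
KE_x(d)\ge\|d\|\qquad\text{for all $x\in X$ and all positive $d\in B_x$.}
\end{equation}
For a branched covering, $E_x(f)=\sum_{p(y)=x}\mu(y)f(y)$ with certain
\emph{weights} $\mu(y)$, and $K(E)=\sup1/\mu$.

We shall repeatedly use the fact that \emph{every family of states is
continuous at a point $x$ with $B_x=\CC$}. Indeed, if $b_x=\lambda$, then
\begin{equation}\label{eq:auto}
|E_z(b_z)-\lambda|\le\|(b-\lambda)_z\|\to0\qquad(z\to x).
\end{equation}

In the next theorem $X$ is arbitrary. That $B$ is branched is due to
\cite{BG}; we include the short argument.

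\begin{teo}\label{teo:lower}
Let $B$ be a $C(X)$-algebra and $E:B\to C(X)$ a conditional expectation
with $K(E)\le K<\infty$. Then $B$ is branched and $\deg B\le K$.
\end{teo}

\begin{proof}
If $d_1,\dots,d_k\in B_x$ are pairwise orthogonal positive elements of norm
one, then $1\ge E_x(\sum d_j)\ge k/K$. So $B_x$ is finite-dimensional and
$\rk B_x\le K$. Let $b\ge0$ and $0\le t<\|b_x\|$. The function
$E((b-t)_+)$ is positive at $x$, hence near $x$, and there $\|b_z\|>t$.
Thus the norm is also lower semicontinuous, and $B$ is branched.

In the $i$-th simple summand of $B_x$ choose a minimal projection $e_i$ on
which $E_x$ is smallest. Define a trace $\tau_x$ by rounding down:
$$
\tau_x(e_i)=\lfloor KE_x(e_i)\rfloor .
$$
These integers are positive by (\ref{eq:fiberindex}). The inequality
$\tau_x\le KE_x$ holds on all minimal projections, hence on all positive
elements. In particular, $\tau_x(1)\le K$. In a chart at $x$ the continuity
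of $E$ gives
$$
\tau_z(\sigma_z(e_i))\le KE_z(\sigma_z(e_i))<\tau_x(e_i)+1
$$
for $z$ close to $x$. The left side is an integer, so it is at most
$\tau_x(e_i)$. By Lemma \ref{lem:criterion}, $\tau$ is a multiplicity.
\end{proof}

For the converse we use induction on the rank. To keep the constant exact,
the statement has to be proved for every multiplicity.

\begin{teo}\label{teo:exist}
Let $B$ be a branched $C(X)$-algebra with property {\rm(P)}. Let $\tau$ be
a multiplicity with $\tau_x(1)\le K$ for all $x$. Then there is a
conditional expectation $E:B\to C(X)$ such that $KE_x\ge\tau_x$ for all
$x$. In particular, $K(E)\le K$.
\end{teo}

\begin{proof}
The last assertion follows from (\ref{eq:fiberindex}), since
$\tau_x(d)\ge\Tr d\ge\|d\|$ for $d\ge0$. If $r(B)=1$, take the unique
states on the fibers. Let $r(B)>1$ and assume the theorem for smaller
ranks. The set $U=\{x:B_x\ne\CC\}$ is open and paracompact.

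Fix $x\in U$ and a chart $(N,\sigma)$ at $x$ such that
(\ref{eq:criterion}) holds on all of $N$. Note that $N\subset U$. Let
$e^i_{jk}$ be matrix units of $B_x=\bigoplus M_{d_i}$, and put
$$
f^i_{jk}=\sigma(e^i_{jk}),\qquad B^i=f^i_{11}B_Nf^i_{11},\qquad
m_i=\tau_x(e^i_{11}).
$$
Since $B_x\ne\CC$, we have $\sigma_z(1-e^i_{11})\ne0$ for all $z\in N$.
Hence $r(B^i)<r(B)$. The corner $B^i$ has property (P), and $\tau$
restricts to a multiplicity on it. By (\ref{eq:criterion}) the values of
this multiplicity on the unit of $B^i$ are at most $m_i$. The induction
hypothesis provides expectations $E^i:B^i\to C(N)$ with
$m_iE^i_z\ge\tau_z$ on $B^i_z$. Put
$$
G(b)=\frac1{\tau_x(1)}\sum_i\sum_{j=1}^{d_i}
m_i\,E^i(f^i_{1j}\,b\,f^i_{j1}),\qquad b\in B_N .
$$
This map is positive and $C(N)$-linear. It is unital because
$\sum d_im_i=\tau_x(1)$. For $b\ge0$ and $z\in N$ the trace property and
the equality $\sum_{i,j}f^i_{jj}=1$ give
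$$
KG(b)(z)\ge\tau_x(1)\,G(b)(z)\ge
\sum_{i,j}\tau_z\bigl((f^i_{1j}\,b\,f^i_{j1})_z\bigr)=\tau_z(b_z).
$$

So $U$ is covered by the interiors of closed sets $N_\alpha$ carrying
expectations $G^\alpha$ with $KG^\alpha_z\ge\tau_z$. Take a locally finite
partition of unity $\{\varphi_\alpha\}$ on $U$ subordinate to this cover,
and put $E_z=\sum\varphi_\alpha(z)G^\alpha_z$ for $z\in U$. For $z\notin U$
let $E_z$ be the only state on $B_z=\CC$. Then $KE_z\ge\tau_z$ everywhere.
The family is continuous on the open set $U$ by construction, and at the
other points by (\ref{eq:auto}).
\end{proof}

\section{Number of sheets and Hilbert $C^*$-modules}\label{sec:mod}

We write $Q(f)$ for the value $Q(f,f)$ of a Hermitian form. A family of
forms $Q_x$ on the spaces $C(p^{-1}(x))$ is \emph{continuous} if
$x\mapsto Q_x(f)$ is continuous for each $f\in C(Y)$.

\begin{lem}\label{lem:forms}
Let $p:Y\to X$ be a continuous surjection. The formula
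$Q_x(f)=\<f,f\>(x)$ identifies inner products satisfying {\rm(\ref{eq:H})}
with continuous families of Hermitian forms satisfying
\begin{equation}\label{eq:Hx}
\|f\|_x^2\le Q_x(f)\le H\|f\|_x^2 .
\end{equation}
If such a family exists, $p$ is a branched covering and $n(p)\le H$.
\end{lem}

\begin{proof}
Apply (\ref{eq:H}) to $fa$, where $a\in C(X)$, $0\le a\le1$, $a(x)=1$, and
let the support of $a$ shrink to $x$. This gives (\ref{eq:Hx}), which also
shows that $Q_x(f)$ depends only on the restriction of $f$ to the fiber.
The converse follows by polarization.

The set $p(\{f\ne0\})=\{x:Q_x(f)>0\}$ is open for every $f$, so $p$ is
open. Given $k$ points of $p^{-1}(x)$, take functions $f_1,\dots,f_k$ with
disjoint supports and $\|f_j\|_x=1$. The average of $Q_x(\sum\pm f_j)$ over
all signs equals $\sum Q_x(f_j)$. Therefore
\begin{equation}\label{eq:trace}
k\le\sum_jQ_x(f_j)\le H,
\end{equation}
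and $n(p)\le H$.
\end{proof}

An expectation gives the inner product $K(E)\,E(\bar fg)$, so
$H(p)\le K(p)$. Other inner products can be exponentially better.

\begin{teo}\label{teo:Hupper}
If $p$ is a branched covering with $n$ sheets and $C(Y)$ has property
{\rm(P)}, then $H(p)\le n(4n-3)$.
\end{teo}

\begin{proof}
Let $k_x=\#p^{-1}(x)$ and let $\delta_x(f)$ be the diameter of
$f(p^{-1}(x))$. By induction on $n$ we construct a continuous family of
non-negative Hermitian forms $q_x$ with
\begin{equation}\label{eq:q}
\delta_x(f)^2\le(k_x-1)\,q_x(f),\qquad q_x(f)\le(k_x-1)\,\delta_x(f)^2 .
\end{equation}
For $n=1$ take $q=0$. In general, by (\ref{eq:regular}), a point of
$U=\{x:k_x>1\}$ has a closed neighborhood $N$ such that $p^{-1}(N)$ is a
disjoint union of two branched coverings of $N$. Both have property (P) and
fewer than $n$ sheets. We mark the data belonging to them by superscripts
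$1$ and $2$. Take forms $q^1,q^2$ from the induction hypothesis and
expectations $E^1,E^2$ from Theorem \ref{teo:exist}. Over $N$ put
$$
q(f)=q^1(f)+q^2(f)+|E^1f-E^2f|^2 .
$$
At each point $E^if$ lies in the convex hull of the values of $f$ on the
$i$-th part of the fiber. Hence $|E^1f-E^2f|\le\delta(f)$, which gives the
second inequality in (\ref{eq:q}). For the same reason, and by the
Cauchy--Schwarz inequality,
$$
\delta(f)\le\delta^1(f)+\delta^2(f)+|E^1f-E^2f|
\le\bigl((k^1-1)+(k^2-1)+1\bigr)^{1/2}q(f)^{1/2}.
$$
This is the first inequality. Both survive convex combinations, so a
partition of unity yields $q$ over $U$. Put $q_x=0$ for $x\notin U$. The
family is continuous at such $x$, since $\delta_z(f)\to0$ as $z\to x$.

Finally, let $Q(f)=|Ef|^2+q(f)$ with any expectation $E$. Then
$$
\|f\|_x\le|Ef(x)|+\delta_x(f)\le(nQ_x(f))^{1/2},\qquad
Q_x(f)\le(4n-3)\|f\|_x^2 .
$$
The forms $nQ_x$ satisfy (\ref{eq:Hx}) with $H=n(4n-3)$.
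\end{proof}

\begin{teo}\label{teo:Hlower}
If $Z$ has no isolated points, then $H(p_{Z,n})\ge n^2/4$.
\end{teo}

\begin{proof}
Let $Q_F$ be a continuous family of forms on the spaces $\CC^F$,
$F\in\exp_nZ$, satisfying (\ref{eq:Hx}). Let $D(F)$ be the determinant of
$Q_F$ in the standard basis. For $z\in F$ let $a(F,z)\le1$ be the squared
norm, with respect to $Q_F$, of the functional of evaluation at $z$. Fix
$0<c<1/4$. We claim that if $\#F<n$, there are a set $F'$ with one more
point and a point $w\in F'$ such that
\begin{equation}\label{eq:step}
a(F',w)\ge a(F,z)+c\,D(F)/D(F').
\end{equation}

Take $F'=F\cup\{z'\}$ with $z'\notin F$, $z'\to z$, and identify $F'$ with
a fixed set $F\sqcup\{*\}$. Along a subnet the forms $Q_{F'}$ converge to a
positive definite form $Q'$. By continuity of the family, $Q'$ coincides
with $Q_F$ on the hyperplane $L=\{f:f(*)=f(z)\}\cong\CC^F$. Let $h$ be a
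$Q'$-unit vector orthogonal to $L$, and $t=|h(*)-h(z)|>0$. The indicator
function of $*$ has distance $1/t$ from $L$, so $\det Q'=D(F)/t^2$. The
evaluations at $z$ and at $*$ have squared norms $a(F,z)+|h(z)|^2$ and
$a(F,z)+|h(*)|^2$. One of these is at least
$$
a(F,z)+\frac{t^2}4=a(F,z)+\frac{D(F)}{4\det Q'}.
$$
As $c<1/4$, inequality (\ref{eq:step}) holds far enough along the subnet.

Start with a singleton $F_1$, for which $a=1/D(F_1)$, and apply the claim
$n-1$ times to get sets $F_2,\dots,F_n$. With $D_k=D(F_k)$ and $D_0=1$,
$$
1\ge c\sum_{k=1}^n\frac{D_{k-1}}{D_k}\ge c\,n\,D_n^{-1/n}.
$$
By (\ref{eq:trace}) the matrix of $Q_{F_n}$ has trace at most $H$, so
$nD_n^{1/n}\le H$. Thus $H\ge cn^2$ for every $c<1/4$.
\end{proof}

\begin{ex}\label{ex:ordered}
Let $Z$ be a compact linearly ordered space. For $F=\{z_1<\dots<z_k\}$ put
$$
Q_F(f)=|f(z_1,F)|^2+\sum_{j=1}^{k-1}|f(z_{j+1},F)-f(z_j,F)|^2 .
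$$
Repeating a point does not change this expression. So its pull-back to the
compact space $\{z_1\le\dots\le z_n\}\subset Z^n$ is continuous. This space
maps onto $\exp_nZ$, and therefore the family is continuous. Since
$\|f\|_F^2\le nQ_F(f)\le n(4n-3)\|f\|_F^2$, we get
$H(p_{Z,n})\le n(4n-3)$, whether or not $Z$ is metrizable.
\end{ex}

The same form shows that the two conditions in the definition of a
non-commutative branched covering \cite[Definition 1.2]{PT} differ even for
separable algebras. This does not contradict \cite{FK}, which deals with
inner products of the form $E(b^*c)$.

\begin{ex}
Let $A$ be the algebra of convergent sequences in $M_2$ with scalar limit.
Let $B$ consist of the triples $(b_1,b_2,b_3)$ of convergent sequences in
$M_2$ whose limits have the form $\operatorname{diag}(s,s)$,
$\operatorname{diag}(t,s)$, $\operatorname{diag}(t,t)$ with $s,t\in\CC$.
Embed $A$ in $B$ diagonally. The sequence
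$$
\<b,c\>=b_1^*c_1+(b_2-b_1)^*(c_2-c_1)+(b_3-b_2)^*(c_3-c_2)
$$
has scalar limit, so $B$ is a Hilbert $A$-module in an equivalent norm. A
conditional expectation $E:B\to A$ is an $A$-bimodule map. Hence
$E(b)(k)=\sum_iw_i(k)b_i(k)$ with scalars $w_i(k)\ge1/K(E)$. It sends the
constant triple $(0,\operatorname{diag}(1,0),1)$ to
$\operatorname{diag}(w_2+w_3,w_3)$. So $w_2(k)\to0$ and $K(E)=\infty$.
\end{ex}

\section{Non-metrizable coverings. Examples}\label{sec:nonmetr}

The first lemma is contained in Stepanova's theorem on continuous
separating families \cite{St}. For completeness we give a direct proof.

\begin{lem}\label{lem:step}
Suppose there is a continuous function
$\theta:\{(a,c,b)\in Z^3:a\ne c\}\to[0,1]$ with $\theta(a,c,a)=1$ and
$\theta(a,c,c)=0$. Then $Z$ is metrizable.
\end{lem}

\begin{proof}
There are a separable unital $C^*$-subalgebra $A\subset C(Z)$ and a
countable set $D\subset Z$ such that:
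\begin{enumerate}[\rm (a)]
\item $\|f\|=\sup_D|f|$ for $f\in A$;
\item if $d,d'\in D$, $f\in A$ and $f(d)=0$, then the function
$f\cdot\theta(\cdot,d,d')$, extended by $0$ at $d$, lies in $A$;
\item a projection $e\in A$ with $eA=\CC e$ is supported on at most one
point.
\end{enumerate}
Indeed, build increasing sequences of separable algebras $A_k$ and
countable sets $D_k$, with $D_k$ satisfying (a) for $A_k$. To obtain
$A_{k+1}$, adjoin to $A_k$ the functions in (b) with $f\in A_k$ and
$d,d'\in D_k$. Also, for each of the countably many projections of $A_k$
supported on more than one point, adjoin a function which is non-constant
on its support. Put $A=\overline{\bigcup A_k}$ and $D=\bigcup D_k$. Then
(a) and (b) follow by approximation, and (c) holds because each projection
of $A$ lies in some $A_k$.

It suffices to show that the map $q$ from $Z$ onto the spectrum of $A$ is
injective. By (c), an isolated point of the spectrum has one pre-image. Let
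$\xi$ be non-isolated. By (a) the set $q(D)$ is dense, so some net
$d_i\in D\setminus q^{-1}(\xi)$ converges to a point $c\in q^{-1}(\xi)$.
Suppose $q(a)=\xi$ and $a\ne c$. For each $i$ there is $f\in A$ with
$f(d_i)=0$ and $f(a)=f(c)=1$. So (b) gives
$\theta(a,d_i,d_j)=\theta(c,d_i,d_j)$ for all $i,j$. The limit in $j$ gives
$\theta(a,d_i,c)=\theta(c,d_i,c)=1$. The limit in $i$ now gives
$\theta(a,c,c)=1$, which is false.
\end{proof}

\begin{teo}\label{teo:metr}
For $n\ge3$, the index $K(p_{Z,n})$ is finite if and only if $Z$ is
metrizable.
\end{teo}

\begin{proof}
If $Z$ is metrizable, so is $\exp_nZ$, and Theorem \ref{teo:exist} applies.
Conversely, an expectation of index $K<\infty$ gives probability measures
$\mu_F$ on the sets $F\subset Z$. They depend weak$^*$ continuously on $F$,
and each point of $F$ has mass at least $1/K$. For $a\ne c$ and $b\ne a$
put
\begin{align*}
g(a,c,b)&=\mu_{\{a,c\}}(\{a\})-\mu_{\{a,b,c\}}(\{a\}),\\
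\theta(a,c,b)&=\min\{1,K|g(a,c,b)|\},
\end{align*}
and put $\theta(a,c,a)=1$. Then $\theta(a,c,c)=0$.

To check continuity at $(a_0,c_0,b_0)$, integrate a continuous function
equal to $1$ near $a_0$ and to $0$ near the other points of
$\{a_0,b_0,c_0\}$. If $b_0\ne a_0$, this shows that $g$ is continuous there.
If $b_0=a_0$, it shows that $\mu_{\{a,b,c\}}(\{a,b\})$ and
$\mu_{\{a,c\}}(\{a\})$ have the same limit. Hence, for $b\ne a$,
$$
g(a,c,b)=\mu_{\{a,b,c\}}(\{b\})+o(1)\ge1/K+o(1),
$$
and $\theta\to1$. Now apply Lemma \ref{lem:step}.
\end{proof}

We turn to the possible values of the minimal index.

\begin{prop}\label{prop:gap}
If $p$ is a branched covering with $K(p)<4$, then $K(p)=n(p)$.
\end{prop}

\begin{proof}
Let $\mu$ be the weights of an expectation of index $K<4$. We have
$n=n(p)\le K(p)$, so $n\le3$, and we need continuous weights bounded below
by $1/n$. By (\ref{eq:regular}), $p$ is a trivial covering near a point
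with $n$ pre-images. Together with (\ref{eq:auto}), this shows that equal
weights on each fiber work for $n\le2$.

Let $n=3$. Since $2/K>1/2$, there is a continuous function
$\psi:[0,1]\to[1/3,2/3]$ with $\psi(1-t)=1-\psi(t)$ and with $\psi(t)=2/3$
for $t\ge2/K$. Define new weights to be $1$, $\psi\circ\mu$ and $1/3$ on
fibers with one, two and three points respectively. Continuity has to be
checked only at a two-point fiber $\{y_1,y_2\}$. Along a net of two-point
fibers it follows from the continuity of $\psi$. Along a net of three-point
fibers we may assume, after passing to a subnet, that two points tend to
$y_1$ and one tends to $y_2$. Then $\mu(y_1)\ge2/K$, so the new weights of
$y_1$ and $y_2$ are $2/3$ and $1/3$, as required.
\end{proof}

To realize the other values we encode systems of linear equations in
coverings. The tool is the classical fact that continuous functions on
$[0,\omega_1)$ are eventually constant. A \emph{diagram} is a finite family
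of non-empty finite sets $F_v$ together with a finite family of surjections
$g:F_u\to F_v$, called arrows. Put
$$
W=[0,\omega_1],\qquad T=\{(\alpha,\beta)\in W^2:\alpha\le\beta\}.
$$

To build $X$, take a copy $W_v$ of $W$ for each $v$, and identify all their
end points $\omega_1$ to one point $*$. For each arrow $g:F_u\to F_v$
attach a copy $T_g$ of $T$ by
$$
(\alpha,\alpha)\mapsto\alpha\in W_u,\qquad
(\alpha,\omega_1)\mapsto\alpha\in W_v .
$$
To build $Y$, take the spaces $W_v\times F_v$ and identify all the points
$(\omega_1,i)$ to one point. For each arrow attach $T_g\times F_u$ by
$$
(\alpha,\alpha,i)\mapsto(\alpha,i)\in W_u\times F_u,\qquad
(\alpha,\omega_1,i)\mapsto(\alpha,g(i))\in W_v\times F_v .
$$
The attaching maps are continuous and defined on closed sets, so $X$ and
$Y$ are compact Hausdorff spaces. Let $p:Y\to X$ be the projection. Its
fiber is a point over $*$, is $F_v$ over $W_v\setminus\{*\}$, and is $F_u$
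over the unattached points of $T_g$.

\begin{lem}\label{lem:diagram}
The map $p$ is a branched covering with the following properties.
\begin{enumerate}[\rm (a)]
\item If $H(p)<\infty$, there are positive definite Hermitian forms $Q_v$
on $\CC^{F_v}$ with $Q_v(f)=Q_u(f\circ g)$ for every arrow $g:F_u\to F_v$.
\item An expectation of index at most $K<\infty$ exists if and only if
there are probability measures $w_v$ on $F_v$, giving each point mass at
least $1/K$, with $w_v=g_*w_u$ for every arrow $g:F_u\to F_v$.
\end{enumerate}
\end{lem}

\begin{proof}
A function on $X$ is continuous if its pull-backs to all $W_v$ and $T_g$
are. As $g$ is onto, the pull-back of $x\mapsto\|f\|_x$ to $T_g$ is
$t\mapsto\max_{i\in F_u}|f(t,i)|$, and similarly for $W_v$. So $p$ is open.
In the same way, measures as in (b) define an expectation of index at most
$K$, whose pull-back to $T_g$ is $\sum_iw_u(i)f(t,i)$.

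For $\gamma<\omega_1$ let
$T^\gamma=\{(\alpha,\beta):\gamma\le\alpha\le\beta<\omega_1\}$. We claim
that a continuous function $h:T^0\to\CC$ is constant on some $T^\gamma$.
Otherwise, since countable sets of countable ordinals are bounded, its
oscillation on every $T^\gamma$ exceeds a fixed $\e>0$. Choose points
$t_j,t_j'$, $j=1,2,\dots$, with $|h(t_j)-h(t_j')|>\e$, so that all
coordinates of $t_{j+1},t'_{j+1}$ exceed those of $t_j,t_j'$. Both
sequences converge to the same diagonal point of $T^0$, contrary to
continuity.

Let $Q_x$ be a continuous family of positive definite forms. Its matrix
entries are continuous on $W_v\setminus\{*\}$, so for large $\alpha$ it
equals a fixed form $Q_v$. Over $T^0\subset T_g$ the points $(t,i)$,
$i\in F_u$, are distinct. So the matrix entries are continuous there too,
and hence constant on some $T^\gamma$. Restriction to the diagonal shows
that the constant form is $Q_u$. Fix a large $\alpha$ and let
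$\beta\to\omega_1$. Then $(\alpha,\beta,i)\to(\alpha,g(i))$, and continuity
gives $Q_v(f)=Q_u(f\circ g)$. This proves (a).

For the remaining implication in (b), apply this argument to
$Q_x(f)=E_x(|f|^2)$. Each $Q_v$ is one of the forms $Q_x$, so it is given
by a probability measure with masses at least $1/K$.
\end{proof}

\begin{ex}\label{ex:noH}
Take $F_u=\{1,2,3\}$, $F_v=\{0,1\}$ and all six surjections $F_u\to F_v$.
A form $Q_u$ as in Lemma \ref{lem:diagram}(a) takes the same value on the
indicator functions of all non-empty proper subsets of $F_u$. For the
standard basis $e_1,e_2,e_3$ we get
$$
Q_u(e_1+e_2+e_3)=\sum_{i<j}Q_u(e_i+e_j)-\sum_iQ_u(e_i)=0,
$$
contrary to positive definiteness. So this three-sheeted branched covering
has $H(p)=\infty$.
\end{ex}

\begin{teo}\label{teo:values}
For each $K\in[4,\infty]$ there is a three-sheeted branched covering with
$K(p)=K$.
\end{teo}

\begin{proof}
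First let $K=M/k$ be rational, where $M,k$ are positive integers and $M$ is
even. The set $S=\{k,k+1,\dots,M-2k\}$ contains $M/2$ and $k+1$, since
$M\ge4k$. Consider the following diagram. For each $s\in S$ take
$F_s=\{0,1\}$. For each $\lambda=(s_1,s_2,s_3)\in S^3$ with sum $M$ take
$F_\lambda=\{1,2,3\}$ and three arrows $F_\lambda\to F_{s_i}$, the $i$-th
being the indicator function of $\{i\}$. Add the transposition
$F_{M/2}\to F_{M/2}$.

A compatible system of probability measures is determined by the numbers
$w(s)=w_s(\{1\})\in[0,1]$, subject to the equations
$$
w(s_1)+w(s_2)+w(s_3)=1\quad(s_1+s_2+s_3=M),\qquad w(M/2)=1/2 .
$$
For $k\le s<M-2k$ compare the triples $(s+1,k,M-k-s-1)$ and
$(s,k+1,M-k-s-1)$. We get $w(s+1)-w(s)=w(k+1)-w(k)$, so $w(s)=as+b$. The
equations now read $aM+3b=1$ and $aM+2b=1$. Thus $w(s)=s/M$ is the only
solution. The least mass in the resulting system is $k/M$. By Lemma
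\ref{lem:diagram}(b), $K(p)=M/k$, and this value is attained.

For general $K$ choose rationals $K_j\ge4$ with supremum $K$, and the
corresponding coverings $p_j:Y_j\to X_j$. Let $p$ be the induced map
between the one-point compactifications of $\bigsqcup Y_j$ and
$\bigsqcup X_j$. It is a three-sheeted branched covering. Restriction of
expectations gives $K(p)\ge K_j$ for all $j$. The fiber at infinity is one
point, so by (\ref{eq:auto}) the optimal expectations for the $p_j$ combine
into an expectation for $p$. Its index is $\sup K_j=K$.
\end{proof}

\end{document}
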